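\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Optimal sensitivity of mixing times on Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct $9$-regular Cayley graphs on $n$ vertices whose total variation mixing time is of order $\log n$, and becomes of order $(\log n)^2$ when some of the edge conductances are doubled. No bounded-degree graph, transitive or not, admits a change of larger order. We also show that if conductances are changed by a factor of at most $1+\delta\leq 2$, then the largest possible change among bounded-degree graphs is of order $1+\delta^2\log n$.
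\end{abstract}

\section{Introduction}

A network is a finite connected graph $G=(V,E)$ with a conductance $c_e>0$ on each edge. A graph is regarded as a network with unit conductances. The random walk on $G$ leaves its current vertex along an edge chosen with probability proportional to its conductance, and the lazy walk makes such a move with probability $1/2$ and otherwise stays put. Writing $P$ for the transition matrix of the lazy walk and $\pi$ for its stationary measure, the (total variation) mixing time is
$$\tmix(G)=\min\Big\{t:\ \max_{x\in V}\|P^t(x,\cdot)-\pi\|_{\mathrm{TV}}\leq \tfrac14\Big\}\,;$$
see \cite{LPW} for background. A {\bf $\delta$-perturbation} of $G$ is a network obtained by multiplying each conductance by some factor in $[1,1+\delta]$. A family of graphs is called {\bf robust} if, for each fixed $\delta$, such perturbations change the mixing time by a bounded factor only.

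Ding and Peres \cite{DP} found bounded-degree graphs on $n$ vertices in which doubling some conductances changes the mixing time by a factor of order $\log n/\log\log n$. Hermon and Peres \cite{HP} improved the factor to $\log n$. These examples are built from trees and are far from homogeneous. It was asked in \cite{DP} whether transitive graphs are robust, and the question was repeated in \cite{HP} for transitive graphs of bounded degree. Hermon and Kozma \cite{HK} obtained a factor of order $\log\log\log n$ on Cayley graphs of unbounded degree. Our main result is that Cayley graphs of bounded degree attain the full factor $\log n$. Throughout, $c$ and $C$ denote positive absolute constants whose values may change from line to line.

\begin{theorem}\label{thm-main}
For every $\delta\in(0,1]$ and every integer $\ell\geq C\delta^{-3}$ there is a $9$-regular Cayley graph $G$ on $n$ vertices, where $c\ell^2\leq\log n\leq C\ell^2$, and a network $\tilde G$ obtained from $G$ by raising some conductances from $1$ to $1+\delta$, such that
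$$\tmix(G)\leq C\log n\qquad\mbox{and}\qquad \tmix(\tilde G)\geq c\,\delta^3(\log n)^2\,.$$
In particular, doubling some conductances of a $9$-regular Cayley graph can increase its mixing time by a factor of $c\log n$.
\end{theorem}

For fixed $\delta$ the theorem is optimal up to the constant. Indeed, on a bounded-degree graph the mixing time lies within a factor $O(\log n)$ of the inverse spectral gap, and a bounded perturbation preserves the order of the gap. So homogeneity does not help in the worst case: even on Cayley graphs, no robust geometric quantity determines the mixing time more accurately than the spectral gap does.

The spectral argument gives the same bound $O(\log n)$ however small $\delta$ is. Our second result identifies the correct dependence on $\delta$ for general graphs.

\begin{theorem}\label{thm-delta}
Let $\delta\in(0,1]$.
\begin{itemize}
\item[(a)] For every network $H$ with stationary measure $\pi$ and every $\delta$-perturbation $\tilde H$ of it,
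$$\max\Big\{\frac{\tmix(\tilde H)}{\tmix(H)},\frac{\tmix(H)}{\tmix(\tilde H)}\Big\}\leq C\Big(1+\delta^2\log\frac{1}{\min_x\pi(x)}\Big)\,.$$
\item[(b)] For every integer $\ell\geq C$ there is a graph $H$ with maximal degree $7$ on $n$ vertices, where $c\ell\leq \log n\leq C\ell$, and a $\delta$-perturbation $\tilde H$ with $\tmix(\tilde H)\geq c\,\delta^2\log n\cdot\tmix(H)$.
\end{itemize}
\end{theorem}

Hermon and Peres \cite{HP} observed that $\delta$-perturbations can change the order of the mixing time even when $\delta\sqrt{\tmix}$ diverges arbitrarily slowly, and they asked how small $\delta$ can be. By Theorem~\ref{thm-delta}, the threshold for bounded-degree graphs is of order $(\log n)^{-1/2}$.

Two matters are left open. The first is the gap between the powers of $\delta$ in the two theorems.
\begin{question}
Do Cayley graphs of bounded degree attain the factor $c\,\delta^2\log n$ uniformly in $\delta$?
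\end{question}
Second, the definition of robustness allows arbitrary perturbations, and ours is not invariant under the group. The perturbations in \cite{HK} are invariant.
\begin{question}
Can an invariant bounded perturbation change the mixing time of a bounded-degree Cayley graph by a factor of order $\log n$?
\end{question}

We consider only the total variation distance. For the $L_\infty$ mixing time of bounded-degree graphs the optimal factor is $\log\log n$; see Kozma \cite{Kozma} and Hermon \cite{Hermon}.

\section{Constructions and proofs}

Our graph is a lamplighter graph over a cycle of length of order $\ell$, and each lamp holds order $\ell$ bits. It mixes in order $\ell^2$ steps. The perturbation keeps the lamplighter inside an arc for order $\ell^4$ steps, by combining two mechanisms. The first is a \emph{ratchet}. A lamp whose state drifts outwards in a tree tells us which way the lamplighter has recently tended to move, and conductances that depend on this information push him away from that lamp. The lamp advances only a bounded number of levels in its tree every $\ell^2$ steps, so it keeps him away for order $\ell^3$ steps. The second mechanism is a \emph{lock}, which keeps each lamp unused until the lamplighter first reaches it. Thanks to the locks, order $\ell$ ratchets run one after another rather than simultaneously.

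The use of bounded perturbations to steer a walk on a tree goes back to Lyons \cite{Lyons} and Benjamini \cite{Benjamini}, and it underlies \cite{DP,HP,HK}. The device of slowing down an expander lamp by letting two finite subgroups act at distant sites is taken from Brieussel and Zheng \cite{BZ}.

We begin with a single ratchet. From now on $\delta\in(0,1]$, and $\ell$ is an integer larger than a suitable absolute constant.

\medskip
\noindent{\bf The ratchet.} Choose a prime $p$ with $2^{2\ell+1}<p<2^{2\ell+2}$. Let $K=\mathrm{SL}_2(\mathbb F_p)$, with identity $e$, and consider the matrices
$$a_0=\begin{pmatrix}0&1\\-1&-1\end{pmatrix},\qquad a_1=\begin{pmatrix}-1&1\\-1&0\end{pmatrix},$$
both of order $3$. The index of $a_j$ is always read modulo $2$. For $k\in K$, let $|k|$ be the word length of $k$ in $a_0^{\pm1},a_1^{\pm1}$. We claim that there is a function $\psi:K\to\Z_2$ such that
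\begin{equation}\label{eq-psi}
\mbox{if $|k|\leq2\ell$ and $j\in\Z_2$, then $\psi=j$ at exactly two of the three elements of $k\langle a_j\rangle$.}
\end{equation}
Recall that $\mathrm{PSL}_2(\Z)$ is the free product of $\langle a_0\rangle$ and the group of order two generated by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The latter matrix conjugates $a_0$ to $a_1$, so $a_0$ and $a_1$ generate a free product $\Gamma=\Z_3*\Z_3$ in $\mathrm{SL}_2(\Z)$. Words of length at most $2\ell+1$ have entries of absolute value at most $2^{2\ell}$. Hence, as in Margulis \cite{Margulis}, reduction modulo $p$ is injective on the ball of radius $2\ell+1$ in $\Gamma$. Fix a reduced word $\gamma_0\in\Gamma$ of length $2\ell+2$. For $\gamma$ in that ball, let $\psi(\gamma\bmod p)$ be the index of the last letter in the reduced form of $\gamma_0\gamma$, and put $\psi=0$ on the rest of $K$. A nontrivial left coset of $\langle a_j\rangle$ in $\Gamma$ has the form $\{h,ha_j,ha_j^{-1}\}$, where $h$ ends in $a_{j+1}^{\pm1}$. This proves \eqref{eq-psi}.

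Put $\eta=\delta/200$ and define
$$r_0=0\,,\qquad d_j=6+\lfloor\eta r_j\rfloor\,,\qquad r_{j+1}=r_j+d_j\,,\qquad \rho_j=r_j+6/\eta\,.$$
Let $J$ be the largest index with $r_J\leq\ell$, so that $r_J\geq\ell/2$. Since $d_j=\lfloor\eta\rho_j\rfloor\geq\frac67\eta\rho_j$ and $\rho_{j}\leq(1+\eta)\rho_{j-1}$, we have
\begin{equation}\label{eq-d}
\tfrac34\eta\rho_j\leq d_{j-1}\leq d_j\leq\eta\rho_j\qquad\mbox{for } j\geq1\,.
\end{equation}
The \emph{ratchet} has vertex set $K\times\{0,1,\ldots,r_J\}$ and two kinds of edges. For $0\leq j<J$ and $r_j\leq r<r_{j+1}$, the vertices $(k,r)$ and $(k,r+1)$ are joined by an edge of conductance
$$\kappa(k,r)=\begin{cases}1+\delta&\mbox{if }\psi(k)\equiv j \pmod 2,\\ 1&\mbox{otherwise.}\end{cases}$$
For $1\leq j\leq J$, the vertex $(k,r_j)$ is joined to $(ka_j,r_j)$ and to $(ka_j^{-1},r_j)$ by edges of conductance~$1$. We call $K\times\{r_j\}$ \emph{level} $j$. Each positive level is thus a union of triangles, and levels $j$ and $j+1$ are connected by disjoint paths of length $d_j$. The conductance is constant along each path.

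Consider the non-lazy random walk on the ratchet. A \emph{passage} is the part of its trajectory from its arrival at a level until its first subsequent visit to a different level. During a passage from level $j$, the first coordinate stays in one coset of $\langle a_j\rangle$, so its length increases by at most one.

\begin{lemma}\label{lem-drift}
If $1\leq j<J$ and $|k|\leq2\ell$, then the expected change of the second coordinate during a passage started at $(k,r_j)$ is at least $\delta d_{j-1}/21$.
\end{lemma}

\begin{proof}
Ground the levels $j-1$ and $j+1$, and let a unit current enter at $(k,r_j)$. Six paths leave the triangle containing $(k,r_j)$, and the probability that the passage ends through a given one is the current in that path. By \eqref{eq-psi}, two vertices of the triangle have $\psi\equiv j$. The paths from such a vertex to levels $j+1$ and $j-1$ have effective conductances $(1+\delta)/d_j$ and $1/d_{j-1}$, respectively; call their sum $g_+$. For the third vertex the corresponding values are $1/d_j$ and $(1+\delta)/d_{j-1}$; call their sum $g_-$. Note that $g_\pm\leq3/d_{j-1}\leq1/2$.

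Let $h_+$ be the sum of the voltages at the first two vertices, and let $h_-$ be the voltage at the third. The expected change of the second coordinate equals
$$h_+\big((1+\delta)-1\big)+h_-\big(1-(1+\delta)\big)=\delta(h_+-h_-)\,.$$
The net current leaving the first two vertices is $g_+h_++h_+-2h_-$. It equals $0$ or $1$, and so $h_-\leq\frac34h_+$. The total current gives $1=g_+h_++g_-h_-\leq 21h_+/(4d_{j-1})$. Therefore $\delta(h_+-h_-)\geq\delta h_+/4\geq\delta d_{j-1}/21$.
\end{proof}

Let $\tau$ be the hitting time of level $0$, and put
$$t_*=\frac{\ell}{2}\Big(\frac{\eta\ell}{900}\Big)^2,$$
which is a constant multiple of $\delta^2\ell^3$.

\begin{lemma}\label{lem-ratchet}
The walk on the ratchet has the following properties.
\begin{itemize}
\item[(i)] If it starts at $(k,r_J)$ with $|k|\leq\ell$, then $\P(\tau\geq t_*)\geq9/10$.
\item[(ii)] If it starts at $(e,r_1)$ and $\ell\geq\eta^{-3}$, then $\P(\tau\geq t_*)\geq\eta/5$.
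\end{itemize}
\end{lemma}

\begin{proof}
Let $j_i$ be the level reached after $i$ passages, let $\mathcal F_i$ be the history up to that time, and set $Z_i=\rho_J/\rho_{j_i}\geq1$. In both cases the first $\ell$ passages start with $|k|\leq2\ell$. Let $i<\ell$ and $j_i>0$, and write $Z_{i+1}=Z_i/(1+\xi)$. By \eqref{eq-d} we have $|\xi|\leq\eta$, so that
\begin{equation}\label{eq-step}
|Z_{i+1}-Z_i|\leq2\eta Z_i\,.
\end{equation}
If moreover $j_i<J$, then Lemma~\ref{lem-drift} and \eqref{eq-d} give $\E(\xi\mid\mathcal F_i)\geq\delta\eta/28\geq6\eta^2$. As $1/(1+\xi)\leq1-\xi+2\xi^2$, we obtain
\begin{equation}\label{eq-drift}
\E(Z_{i+1}-Z_i\mid\mathcal F_i)\leq-4\eta^2Z_i\qquad\mbox{when }0<j_i<J\,.
\end{equation}

(i) Let $W_i=(Z_i-1)^2$ and $\nu=\ell\wedge\min\{i:j_i=0\}$. For $i<\nu$, \eqref{eq-step} and \eqref{eq-drift} yield
$$\E(W_{i+1}-W_i\mid\mathcal F_i)\leq-8\eta^2Z_i(Z_i-1)+4\eta^2Z_i^2=4\eta^2(1-W_i)\,.$$
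This holds at level $J$ as well, because there $Z_i=1$ and only \eqref{eq-step} is needed. Since $W_0=0$, summation gives
\begin{equation}\label{eq-sum}
\E W_\nu+4\eta^2\,\E\sum_{i<\nu}W_i\leq4\eta^2\ell\,.
\end{equation}
At level $0$ the value of $W$ is $(\eta r_J/6)^2\geq(\eta\ell/12)^2$. Hence $\P(j_\nu=0)\leq576/\ell$.

Call a passage \emph{short} if it takes at most $(\eta\ell/900)^2$ steps. Suppose that $i<\nu$ and $W_i\leq100$. Then $\rho_{j_i}\geq\ell/22$, and by \eqref{eq-d} every path leaving level $j_i$ has length at least $\eta\ell/30$. The next passage must reach a middle vertex of one of these paths, which is at distance at least $\eta\ell/90$ from both of its ends. From there the walk is a simple random walk until it reaches an end. By Kolmogorov's maximal inequality, the passage is short with conditional probability at most $1/100$.

By \eqref{eq-sum}, the expected number of $i<\nu$ with $W_i>100$ is at most $\ell/100$. So the expected number of short passages among the first $\nu$ is at most $\ell/50$. With probability at least $1-1/25-576/\ell\geq9/10$, the walk therefore completes $\ell$ passages without hitting level $0$, and at most half of them are short. On this event $\tau\geq t_*$.

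(ii) Now let $\nu=\ell\wedge\min\{i:j_i\in\{0,J\}\}$. By \eqref{eq-drift}, the process $Z_{i\wedge\nu}$ is a supermartingale, whence
$$\P(j_\nu=0)\leq\frac{\rho_0}{\rho_1}=\frac1{1+\eta}\leq1-\frac\eta2\,.$$
Using \eqref{eq-drift} again, together with $Z_i\geq1$, $Z_0\leq\ell$ and $\eta\geq\ell^{-1/3}$, we get
$$\P(0<j_\nu<J)\leq \ell(1-4\eta^2)^\ell\leq\ell\exp(-4\ell^{1/3})\leq\eta/4\,.$$
So with probability at least $\eta/4$ the walk reaches level $J$ before level $0$, at a vertex with $|k|\leq\ell$. Part (i) and the strong Markov property finish the proof.
\end{proof}

\noindent{\bf Main construction.} For a group $F$, the wreath product $F\wr\Z_m$ consists of the pairs $(f,\theta)$ with $f:\Z_m\to F$ and $\theta\in\Z_m$, under the product
$$(f,\theta)(f',\theta')=\big(f(\cdot)f'(\cdot-\theta),\,\theta+\theta'\big)\,.$$
We identify $F$ with the subgroup of pairs $(f,0)$ such that $f$ is trivial away from $0$.

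Our lamp group is $L=K\wr\Z_2$. Write its elements as $(k_0,k_1,\epsilon)$, and let $\sigma=(e,e,1)$. Right multiplication by $\sigma$ flips $\epsilon$, and right multiplication by $g\in K$ replaces $k_\epsilon$ by $k_\epsilon g$. We call $k_1$ the \emph{fuel} of the lamp. The lamp is \emph{open} if $\epsilon=1$ and \emph{locked} if $\epsilon=0$. Elements of $K$ do not affect the fuel of a locked lamp.

Put $m=10\ell$, and identify $\Z_m$ with the integers in $(-5\ell,5\ell]$. Let $G$ be the Cayley graph of $L\wr\Z_m$ with respect to right multiplication by the nine generators
$$s^{\pm1},\quad\sigma,\quad b_1^{\pm1},\quad b_2^{\pm1},\quad w^{\pm1}.$$
Here $s$ is the shift, which increases $\theta$ by one and changes no lamp. The elements $\sigma$, $b_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $b_2=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ generate $L$, and they act on the lamp at $\theta$. Finally $w=(f_w,0)$, where $f_w(r_j)=f_w(-r_j)=a_j$ for $1\leq j\leq J$ and $f_w$ is trivial elsewhere. Thus $w$ multiplies the two lamps at distance $r_j$ from $\theta$ by $a_j$, for all these $j$ at once. The number of vertices is $n=m(2|K|^2)^m$, so $\log n$ is of order $\ell^2$.

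To obtain $\tilde G$ we modify only shift edges. Fix a lamp configuration $f$. If some lamp in $(\ell,2\ell]$ is open, let $i$ be the largest site of such a lamp and let $k$ be its fuel. For $0\leq r<r_J$, give the edge between $(f,i-r)$ and $(f,i-r-1)$ the conductance $\kappa(k,r)$. Symmetrically, if some lamp in $[-2\ell,-\ell)$ is open, let $i$ be the smallest site of such a lamp and let $k$ be its fuel. For $0\leq r<r_J$, give the edge between $(f,i+r)$ and $(f,i+r+1)$ the conductance $\kappa(k,r)$. The first rule concerns positions in $[1,2\ell]$ and the second concerns positions in $[-2\ell,-1]$, so they never conflict. All other edges keep conductance $1$.

The next lemma follows the usual approach to wreath products through local times; compare \cite{KP}.

\begin{lemma}\label{lem-fast}
We have $\tmix(G)\leq C\ell^2$.
\end{lemma}

\begin{proof}
Let $Q$ be the transition matrix on $L$ of right multiplication by a uniform element of $\{e,\sigma,b_1^{\pm1},b_2^{\pm1}\}$. We first show that $Q$ has norm at most $1-\lambda$ on mean-zero functions, for an absolute constant $\lambda>0$. Given $\varphi:L\to\mathbb R$, put $D_g=\|\varphi(\cdot\,g)-\varphi\|_2$, where the norm refers to the uniform probability measure. Note that $D_{gg'}\leq D_g+D_{g'}$. By Selberg's theorem, the spectral gap of the Cayley graph of $\mathrm{SL}_2(\mathbb F_p)$ with generators $b_1^{\pm1},b_2^{\pm1}$ is bounded below independently of $p$ (see \cite[Section~4.4]{Lubotzky}). Applying this on each left coset of $K$ gives $D_g\leq C(D_{b_1}+D_{b_2})$ for all $g\in K$. Since $L=K\sigma K\cup K\sigma K\sigma$, we get $D_g\leq C(D_{b_1}+D_{b_2}+D_\sigma)$ for all $g\in L$. The average of $D_g^2$ over $L$ is twice the variance of $\varphi$, so the spectral gap of $Q$ is bounded below. All eigenvalues of $Q$ are at least $-2/3$, and the claim follows.

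By transitivity we may start the lazy walk on $G$ at the identity. We generate its increments as follows. With probability $1/3$ an increment is \emph{local}, meaning that it is uniform on $\{e,\sigma,b_1^{\pm1},b_2^{\pm1}\}$. It equals each of $s^{\pm1},w^{\pm1}$ with probability $1/18$, and it is the identity with the remaining probability $4/9$. Let $N_x$ be the number of local increments made at position $x$ by time $t$. Condition on everything except the values of the local increments. Then the position $\theta_t$ is determined and the lamps are independent. The law of lamp $x$ arises from a point mass by $N_x$ applications of $Q$, interspersed with right translations. Its total variation distance from uniform is therefore at most $|L|^{1/2}(1-\lambda)^{N_x}$. Consequently, for any $M$, the distance of the walk from stationarity at time $t$ is at most
\begin{equation}\label{eq-tv}
\|\P(\theta_t\in\cdot)-\mathrm{Unif}(\Z_m)\|_{\mathrm{TV}}+m|L|^{1/2}(1-\lambda)^{M/10}+\P\big(\min_xN_x<M/10\big)\,.
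\end{equation}
Take $M=Am$, where $A$ is a large absolute integer constant. As $\log|L|\leq Cm$, the second term is at most $1/100$. So is the first, once $t\geq Cm^2$.

For the third term, consider the simple random walk on $\Z$ formed by the shift increments. Let $U_x$ count its steps from $x$ to $x+1$ during its first $M$ positive excursions from $0$. Then $(U_x)_{x\geq0}$ is a Galton--Watson process with $U_0=M$, whose offspring law is geometric with mean $1$ and variance $2$. By Kolmogorov's inequality,
$$\P\big(\min_{0\leq x<m}U_x<M/2\big)\leq\frac{2mM}{(M/2)^2}=\frac8A\,.$$
Outside this event, every site of $\Z_m$ is entered at least $M/2$ times during these excursions. Given the directions of all shifts, each shift is immediately followed by a local increment with probability $1/3$, independently. Hence every site receives at least $M/10$ of these local increments, except with probability $8/A+m\exp(-cM)$. With probability at least $99/100$ the $M$ excursions are completed before time $CM^2$. So the third term in \eqref{eq-tv} is at most $1/10$ for $t\geq CM^2$, and the lemma follows.
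\end{proof}

It remains to show that the perturbed walk is slow.

\begin{lemma}\label{lem-slow}
If $\ell\geq\eta^{-3}$, then $\tmix(\tilde G)\geq c\,\delta^3\ell^4$.
\end{lemma}

\begin{proof}
Start the lazy walk on $\tilde G$ at the identity, where every lamp is locked and has fuel $e$. For $0<i\leq2\ell$, let $\tau_i$ be the first time that the position $\theta$ equals $i$, with the convention that $\tau_i=\infty$ if $\theta$ hits $-2\ell$ first. Put $q=22^{-7}\eta/5$. We claim that for $\ell<i<2\ell$, on the event $\{\tau_i<\infty\}$,
\begin{equation}\label{eq-delay}
\P(\tau_{i+1}-\tau_i\geq t_*\mid\mbox{the walk up to time }\tau_i)\geq q\,.
\end{equation}

A lamp can be opened only when the lamplighter stands at its site. So at time $\tau_i$ the lamps in $[i,2\ell]$ have been locked throughout, and they still have fuel $e$. The total conductance at a vertex lies between $9$ and $11$. Hence, with probability at least $22^{-7}$, the next seven moves are $\sigma$ followed by six moves $s^{-1}$. After these moves, lamp $i$ is open, its fuel is $e$, and $i-\theta=6=r_1$.

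Follow the walk from this moment until $\theta$ hits $i$ or $-2\ell$. Let $k$ be the current fuel of lamp $i$, and let $r=i-\theta$. During this period $i$ remains the largest open site in $(\ell,2\ell]$, so for $r<r_J$ the shift edge from $r$ to $r+1$ has conductance $\kappa(k,r)$. Since $0<r<4\ell$ and $m=10\ell$, the fuel $k$ changes only when $r=r_j$ for some $1\leq j\leq J$ and the move is $w^{\pm1}$. Such a move has conductance $1$ and replaces $k$ by $ka_j^{\pm1}$. It follows that each change of the pair $(k,\min\{r,r_J\})$ is distributed as a step of the walk on the ratchet. If $\theta$ hits $-2\ell$ first, we continue this ratchet walk with independent randomness.

By Lemma~\ref{lem-ratchet}(ii), with probability at least $\eta/5$ the ratchet walk needs at least $t_*$ steps to reach level $0$. On this event, either $\theta$ takes at least $t_*$ steps to return to $i$, or it hits $-2\ell$ first and $\tau_{i+1}=\infty$. This proves \eqref{eq-delay}.

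By \eqref{eq-delay}, the conditional expectation of $\exp(-(\tau_{i+1}-\tau_i)/t_*)$ is at most $1-q/2$. Therefore $\E\exp(-\tau_{2\ell}/t_*)\leq\exp(-q(\ell-1)/2)$, and Markov's inequality gives
$$\P(\tau_{2\ell}\leq q\ell t_*/4)\leq\exp(-q\ell/8)\leq1/20\,,$$
where we used that $q\ell\geq c\ell^{2/3}$ is large. The network is invariant under reflection of the cycle, so the same bound holds for the negative side. At time $\lfloor q\ell t_*/4\rfloor$ we thus have $|\theta|<2\ell$ with probability at least $9/10$. The stationary measure of this set is at most $\frac{11}{9}\cdot\frac{4}{10}<\frac12$. Hence $\tmix(\tilde G)\geq q\ell t_*/4\geq c\,\delta^3\ell^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The assumption $\ell\geq C\delta^{-3}$ ensures that $\ell$ is large and that $\ell\geq\eta^{-3}$. As $\log n$ is of order $\ell^2$, the two bounds are Lemmas~\ref{lem-fast} and~\ref{lem-slow}.
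\end{proof}

The same factor can be obtained without weights, by adding edges between vertices at distance two. Take $\delta=1$. The Cartesian product of $G$ with a single edge is a $10$-regular Cayley graph with mixing time $O(\log n)$. For each edge of conductance $2$ in $\tilde G$, add the two diagonals of the square lying above it. The walk on the resulting graph projects to the walk on $\tilde G$ with additional holding, and all degrees lie between $10$ and $12$. Since $\frac{12}{10}\cdot\frac4{10}<\frac12$, the proof of Lemma~\ref{lem-slow} shows that its mixing time is at least $c(\log n)^2$.

\medskip

We now turn to Theorem~\ref{thm-delta}. Let $\tau_A$ be the hitting time of a set $A$ by the non-lazy walk. Peres and Sousi \cite[Theorem~1.1]{PS} (see also Oliveira \cite{Oliveira}) proved that for every $\alpha\in(0,1/2)$ there are constants $c_\alpha,C_\alpha>0$ such that every network, possibly with loops, satisfies
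\begin{equation}\label{eq-PS}
c_\alpha\max_{x,\,A:\,\pi(A)\geq\alpha}\E_x\tau_A\ \leq\ \tmix\ \leq\ C_\alpha\max_{x,\,A:\,\pi(A)\geq\alpha}\E_x\tau_A\,.
\end{equation}
It therefore suffices to compare hitting times. The next lemma does so through the Fisher information of the Green function. For related estimates on diffusions with different diffusion matrices, see \cite{BRS}.

\begin{lemma}\label{lem-hit}
Let $\tilde H$ be a $\delta$-perturbation of a network $H$, where $\delta\leq1$. Let $\tilde\E$ and $\E$ refer to the two walks, and let $\pi$ be the stationary measure of $H$. For every vertex $x$ and nonempty set $A$,
$$\tilde\E_x\tau_A\leq\Big(4+10\,\delta^2\log\big(1+1/\pi(x)\big)\Big)\max_y\E_y\tau_A\,.$$
\end{lemma}

\begin{proof}
We may assume that $x\notin A$. Let $c_y$ and $\tilde c_y$ be the total conductances at a vertex $y$. Orient the edges arbitrarily. For a function $\varphi$ on the vertices, let $\nabla\varphi$ be its increment along an edge, and let $\bar\varphi$ be its average over the two endpoints. Put $\cE(\varphi,\chi)=\sum_ec_e\nabla\varphi\nabla\chi$, and define $\tilde\cE$ in the same way from $\tilde c_e$.

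Let $g(y)=\E_y\tau_A$. Let $\tilde c_yu(y)$ be the expected number of visits to $y$ before $\tau_A$ by the walk on $\tilde H$ started at $x$. Both $g$ and $u$ vanish on $A$, and every $\varphi$ vanishing on $A$ satisfies
\begin{equation}\label{eq-green}
\cE(g,\varphi)=\sum_yc_y\varphi(y)\,,\qquad\tilde\cE(u,\varphi)=\varphi(x)\,.
\end{equation}
Define
$$T=\max_yg(y)\,,\qquad M=\sum_yc_yu(y)\,,\qquad I=\delta\sum_ec_e|\nabla u||\nabla g|\,,\qquad\Lambda=\log\big(1+1/\pi(x)\big)\,.$$
Then $\tilde\E_x\tau_A\leq2M$, and \eqref{eq-green} gives
\begin{equation}\label{eq-M}
M=\cE(g,u)\leq\tilde\cE(u,g)+I\leq T+I\,.
\end{equation}

Let $z=M/\sum_yc_y$. As $M\geq c_xu(x)$, we have $u(x)/z\leq1/\pi(x)$. The logarithmic mean of two positive numbers is at most their arithmetic mean, so
\begin{equation}\label{eq-fisher}
\sum_ec_e\frac{(\nabla u)^2}{\bar u+z}\leq\tilde\cE\big(u,\log(1+u/z)\big)=\log\big(1+u(x)/z\big)\leq\Lambda\,.
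\end{equation}
On the other hand, the identities $\nabla(ug)=\bar u\nabla g+\bar g\nabla u$ and $\nabla(g^2)=2\bar g\nabla g$ imply
$$\sum_ec_e(\bar u+z)(\nabla g)^2=z\,\cE(g,g)+\cE(g,ug)-\tfrac12\tilde\cE(u,g^2)+\sum_e(\tilde c_e-c_e)\,\bar g\,\nabla u\nabla g\,.$$
By \eqref{eq-green}, each of the first two terms on the right is at most $MT$, and the third equals $-g(x)^2/2\leq0$. The last term is at most $TI$. Combining this with \eqref{eq-fisher} through the Cauchy--Schwarz inequality, and then using \eqref{eq-M}, we find that
$$I^2\leq\delta^2\Lambda T(2M+I)\leq\delta^2\Lambda T(2T+3I)\,.$$
So either $I\leq T$ or $I\leq5\delta^2\Lambda T$. In both cases $2M\leq2(T+I)\leq(4+10\delta^2\Lambda)T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-delta}]
(a) A set of stationary measure at least $1/4$ in $\tilde H$ has stationary measure at least $1/8$ in $H$. Lemma~\ref{lem-hit} and \eqref{eq-PS} therefore give the bound on $\tmix(\tilde H)/\tmix(H)$. After all its conductances are multiplied by $1+\delta$, the network $H$ is a $\delta$-perturbation of $\tilde H$. The two stationary measures agree up to a factor of $2$, so the bound on the reciprocal ratio follows as well.

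(b) Project $G$ by recording only the position $\theta$ and the fuel and lock of lamp $0$. The effect of each generator on these data depends only on the data. Hence the lazy walk on $G$ projects to the lazy walk on a $9$-regular graph $H^\circ$ with loops. This graph has $n=2m|K|$ vertices, so $\log n$ is of order $\ell$. By Lemma~\ref{lem-fast}, $\tmix(H^\circ)\leq\tmix(G)\leq C\ell^2$. Let $H$ be obtained from $H^\circ$ by deleting the loops; its degrees lie between $2$ and $7$. Deleting loops does not increase hitting times, and it changes the stationary measure by a bounded factor. So \eqref{eq-PS} gives $\tmix(H)\leq C\ell^2$.

Define $\tilde H$ as follows. When the lamp is open and has fuel $k$, give the shift edges between $|\theta|=r$ and $|\theta|=r+1$ the conductance $\kappa(k,r)$, for $0\leq r<r_J$. Start at $\theta=r_J$ with the lamp open and fuel $e$. Until $\theta$ hits $0$, the lamp stays open and the changes of $(k,\min\{|\theta|,r_J\})$ are steps of the walk on the ratchet. By Lemma~\ref{lem-ratchet}(i), the expected hitting time of the set of locked states is at least $9t_*/10$. This set contains half of the vertices, and total conductances lie between $2$ and $9$, so its stationary measure is at least $1/6$. By \eqref{eq-PS},
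$$\tmix(\tilde H)\geq c\,\delta^2\ell^3\geq c\,\delta^2\log n\cdot\tmix(H)\,.\qedhere$$
\end{proof}

\end{document}
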